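\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\PEnd}{\mathcal{PE}nd}
\newcommand{\SPEnd}{\mathcal{SPE}nd}
\DeclareMathOperator{\tr}{tr}
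\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pardeg}{pardeg}

\begin{document}
\title{Hitchin sections for arbitrary parabolic types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hitchin map for Higgs bundles of degree zero has a section, given by a companion matrix. We determine when the same holds for stable parabolic Higgs bundles with arbitrary partial flags on a curve of any genus, assuming only that the determinant of the Higgs field is not forced to vanish. We give a necessary and sufficient condition on the flag types, the weights and the degree, and we classify the equivariant sections and the generically reduced components of the nilpotent cone. Outside an explicit list of flag types, every general system of weights admits a section in some degree, and this section deforms to all eigenvalues of the residues. In other degrees there may be no section at all, even when the flag multiplicities are coprime. Finally, in odd rank and positive genus, we construct analogues of the Hitchin component with arbitrary rotations as local monodromies.
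\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a smooth projective complex curve of genus $g$, with canonical bundle $K$. The characteristic polynomial of the Higgs field makes the moduli space of Higgs bundles on $C$ into an integrable system \cite{Hit87}. For $g\geq2$ and degree zero, Hitchin \cite{Hit92} constructed a section of this system, essentially by placing a companion matrix on a sum of powers of $K^{1/2}$. This section parametrizes the Hitchin component of the real character variety. It also provides the base point of the Hitchin fibers in Ng\^o's work \cite{Ngo}, and it is the basic example of the upward flows of Hausel--Hitchin \cite{HH}.

Now let $D\subset C$ be a reduced divisor. A strongly parabolic Higgs bundle has a flag at each point of $D$ and a Higgs field with simple poles whose residues lower the flags. The moduli space depends on the types of the flags, on a system of weights and on the degree. It is again an integrable system \cite{BKV}. Its base was determined by Baraglia--Kamgarpour \cite{BK} and its generic fibers by Su--Wang--Wen \cite{SWW}. However, a nilpotent companion matrix lowers only a full flag, so Hitchin's construction does not carry over as it stands.

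\begin{question}\label{q:section}
For which flag types, weights and degrees does the parabolic Hitchin map have a section?
\end{question}

Sections have been constructed for regular nilpotent residues \cite{BAG}, in rank two \cite{NS,Men}, and for the particular flags and weights that come from the principal representation of an orbifold group \cite{ALS}. On $\mathbb P^1$ there is an analogue for differential equations, namely Oshima's universal model of a Fuchsian equation \cite{Osh}. We know of no earlier criterion for general flag types.

There are two difficulties. The local description of the base in \cite{BK} leads to a candidate, obtained by inserting zeros into the companion matrix, but this candidate has a prescribed degree modulo the rank and need not be stable on $\mathbb P^1$. In the other direction, the generic fiber does not detect all obstructions, so a proof that no section exists has to control every point of the nilpotent cone. A section meets this cone in a reduced point, which raises a second question.

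\begin{question}\label{q:reduced}
Which components of the parabolic nilpotent cone are generically reduced?
\end{question}

The existence of a reduced point in every fiber is also the hypothesis of Kim's theorem on N\'eron models of Lagrangian fibrations \cite{Kim}; see \cite{Sac,dCKS} for its role in related constructions. We answer both questions in terms of finite sets of real numbers attached to the points of $D$.

\subsection{Main results}
Fix a rank $r\geq2$ and put $\kappa=\deg K(D)$. For each $p\in D$, fix positive multiplicities $m_{p,1},\dots,m_{p,\ell_p}$ with sum $r$, and weights $0\leq\alpha_{p,1}<\dots<\alpha_{p,\ell_p}<1$. Let $\cM_d$ be the moduli space of stable strongly parabolic Higgs bundles of degree $d$ with these data, and let $h:\cM_d\to B$ be the Hitchin map; see Section~\ref{sec:moduli}. The group $\C^*$ acts by scaling the Higgs field. Put
\[
M_p=\max_a m_{p,a},\qquad \delta=r\kappa-\sum_{p\in D}M_p .
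\]
The integer $\delta$ is the degree of the line bundle in which the determinant of the Higgs field takes values.

\begin{assumption}\label{ass}
We always assume that $\delta\geq0$.
\end{assumption}

This is automatic for $g\geq1$. For $g=0$ it reads $\sum_p(r-M_p)\geq2r$. When it fails, every spectral curve contains the zero section, and we do not treat that case.

\begin{definition}\label{def:config}
A \emph{configuration} is a collection $S=(S_p)_{p\in D}$ of sets $S_p=\{s_{p,1}<\dots<s_{p,r}\}\subset\R$ such that $S_{p,a}:=S_p\cap(\alpha_{p,a}+\Z)$ has $m_{p,a}$ elements for all $a$. Two configurations are \emph{equivalent} if they differ by an integer translation at each $p$. The \emph{degree} of $S$ is
\[
d(S)=\sum_{p,i}\lfloor s_{p,i}\rfloor-\binom r2\kappa\ \in\ \Z/r\Z .
\]
We call $S$ \emph{admissible} if each $S_{p,a}$ consists of consecutive elements of $\alpha_{p,a}+\Z$ and the means $z_{p,a}$ of these sets satisfy
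\begin{equation}\label{eq:adm}
|z_{p,a}-z_{p,b}|<1+\tfrac12|m_{p,a}-m_{p,b}|\qquad\text{for all }p,a,b.
\end{equation}
We call $S$ \emph{stable} if, for $0<k<r$,
\begin{equation}\label{eq:stable}
\sum_{p\in D}\varphi_p(k)<\frac{\kappa}{2}\,k(r-k),
\qquad\text{where}\quad
\varphi_p(k)=\sum_{i>r-k}s_{p,i}-\frac kr\sum_{i=1}^rs_{p,i}.
\end{equation}
\end{definition}

Up to equivalence there are finitely many admissible configurations, so the following criterion is a finite check. A configuration $S$ and a line bundle $\Lambda$ determine a Higgs bundle $\cE(S,\Lambda)$, which is a chain of parabolic line bundles; see \eqref{eq:chain}.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The Hitchin map $h:\cM_d\to B$ has a section.
\item The map $h$ is smooth at some point of $h^{-1}(0)$.
\item There is a stable admissible configuration $S$ with $d(S)\equiv d\pmod r$.
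\end{enumerate}
The $\C^*$-equivariant sections are exactly the upward flows from the chains $\cE(S,\Lambda)$ of degree $d$, with $S$ as in \textup{(3)}. They are Lagrangian. Each extends to an algebraic family of sections of the Hitchin maps $\cM_{d,\xi}\to B_\xi$, for all choices $\xi$ of the eigenvalues of the residues.
\end{theorem}

We next show that the criterion can be met. Call the flag types \emph{exceptional} if $\delta=0$, if $m_{p,a}=M_p$ for all $p,a$, and if $r$ and all the $M_p$ have a common divisor greater than $1$. Explicitly, either $g=1$ and all flags are trivial, or $g=0$, the nontrivial flags have equal multiplicities and lengths $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $r$ exceeds the largest length.

\begin{theorem}\label{thm:existence}
If $\delta>0$, then for every system of weights there is a degree $d$ for which $h:\cM_d\to B$ has a section. If $\delta=0$ and the flag types are not exceptional, the same holds for all weights outside finitely many hyperplanes. For exceptional flag types there is never a section.
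\end{theorem}

The same configurations answer Question~\ref{q:reduced}.

\begin{theorem}\label{thm:components}
Suppose that the flag types are not exceptional and that semistability implies stability in degree $d$. Then the generically reduced irreducible components of $h^{-1}(0)\subset\cM_d$ are in bijection with the equivalence classes of stable admissible configurations $S$ with $d(S)\equiv d$.
\end{theorem}

In positive genus the answer does not involve the weights. Let $m_{p,(1)}\leq\dots\leq m_{p,(\ell_p)}$ be the multiplicities at $p$ in increasing order. Let $Q_p$ be the tridiagonal matrix of size $\ell_p-1$ with diagonal entries $2+m_{p,(i+1)}-m_{p,(i)}$ and with $-1$ next to the diagonal.

\begin{theorem}\label{thm:positive}
Let $g\geq1$ and $\delta>0$.
\begin{enumerate}
\item Every admissible configuration is stable, and the set of degrees in which $h$ has a section is independent of the weights.
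\item There are exactly $\prod_{p\in D}\det Q_p$ equivalence classes of admissible configurations.
\item If some multiplicity $m_{p,a}$ equals $1$, then $h$ has a section in every degree.
\end{enumerate}
\end{theorem}

In (3) it is not enough that the multiplicities be coprime. For one marked point with multiplicities $(2,3)$, a section exists if and only if $d\equiv1,3,4\pmod5$. In particular there is none in degree zero (Example~\ref{ex:twostep}).

The proofs compare the centralizer of a nilpotent Higgs field with a fixed vector bundle, a parabolic version of the regular centralizer of \cite{Ngo}. The two agree exactly at the smooth points of $h$, and such a point degenerates to a chain with admissible configuration. We recover the section as an upward flow, as Hausel--Hitchin \cite{HH} do for the classical section. To pass to arbitrary eigenvalues we use the scaling action on the family of all $\cM_{d,\xi}$, following Lee--Lee \cite[Section~4.1]{LL}. Chains of parabolic line bundles were used by Simpson \cite{Sim91} to construct local systems on the punctured sphere. Here we find a stable chain by minimizing a variance at each marked point separately.

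\subsection{Applications to real character varieties}
Let $r\geq3$ be odd. For each $p\in D$, let $\mathcal C_p\subset GL_r(\R)$ be the conjugacy class of an element of $SO(r)$. Let $X_\R$ be the space of conjugacy classes of absolutely irreducible representations $\pi_1(C\setminus D)\to GL_r(\R)$ with local monodromies in the classes $\mathcal C_p$.

\begin{theorem}\label{thm:real}
Suppose that $g\geq2$, or that $g=1$ and some $\mathcal C_p$ is nontrivial. Then the manifold $X_\R$ has a connected component homeomorphic to a Euclidean space.
\end{theorem}

For $D=\emptyset$ this is due to Hitchin \cite{Hit92}. When each $\mathcal C_p$ is the $(r-1)$-st symmetric power of a rotation through an angle $\pi/e_p$, with $e_p$ an integer, it follows from the theorem of Alessandrini--Lee--Schaffhauser \cite{ALS}. Theorem~\ref{thm:real} allows any angles and any multiplicities.

\section{Parabolic Higgs bundles}\label{sec:moduli}

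In this section we fix notation and characterize the points of the nilpotent cone at which the Hitchin map is smooth. When we work at a single marked point, we drop the index $p$.

\subsection{Moduli spaces and Hitchin bases}
A parabolic bundle is a rank $r$ vector bundle $E$ with flags
\[
E_p=E_p^0\supset E_p^1\supset\dots\supset E_p^{\ell_p}=0\qquad(p\in D),
\]
where $E_p^{a-1}/E_p^a$ has dimension $m_{p,a}$ and weight $\alpha_{p,a}$. Its parabolic degree is $\deg E+\sum m_{p,a}\alpha_{p,a}$. Subbundles and quotients carry the induced flags and weights. We write $\PEnd(E)$ for the sheaf of endomorphisms preserving the flags, and $\SPEnd(E)$ for those that also act by zero on the graded pieces. The trace gives a perfect pairing
\begin{equation}\label{eq:trace}
\PEnd(E)\otimes\SPEnd(E)\longrightarrow\cO_C(-D).
\end{equation}

Let $\Xi$ be the vector space of tuples $\xi=(\xi_{p,a})$ of complex numbers with $\sum m_{p,a}\xi_{p,a}=0$. A Higgs field with eigenvalues $\xi$ is a section $\Phi$ of $\PEnd(E)\otimes K(D)$ whose residue acts on $E_p^{a-1}/E_p^a$ by the scalar $\xi_{p,a}$. The pair $(E,\Phi)$ is stable if every proper nonzero $\Phi$-invariant subbundle has smaller parabolic slope than $E$. Stable pairs of degree $d$ form a quasi-projective coarse moduli space $\cH_d\to\Xi$ \cite{Yok93}. We denote its fibers by $\cM_{d,\xi}$, so that $\cM_d=\cM_{d,0}$.

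We use the following standard deformation theory \cite{BR,Yok95}; see also \cite[Section~4]{LL}. The tangent space of $\cM_{d,\xi}$ at $(E,\Phi)$ is $\HH^1(C^\bullet)$, where
\[
C^\bullet:\quad\PEnd(E)\xrightarrow{\ \ad\Phi\ }\SPEnd(E)\otimes K(D)
\]
is placed in degrees $0$ and $1$. Its dimension is $2N$, where
\[
N=r^2(g-1)+1+\frac12\sum_{p\in D}\Bigl(r^2-\sum_am_{p,a}^2\Bigr).
\]
The map $\cH_d\to\Xi$ is smooth. Indeed, by stability the trace identifies $\HH^2(C^\bullet)$ with $H^1(K)$, so the obstructions are those to lifting $(\det E,\tr\Phi)$ with prescribed residues, and these vanish because the residues sum to zero. Serre duality and \eqref{eq:trace} give a symplectic form on $\cM_d$, of weight one for the action $\lambda\cdot(E,\Phi)=(E,\lambda\Phi)$.

The coefficients of $\det(y-\Phi)=y^r+b_1y^{r-1}+\dots+b_r$ define the Hitchin map
\[
h:\cH_d\longrightarrow A=\bigoplus_{j=1}^rH^0\bigl(K(D)^j\bigr).
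\]
Its restriction to $\cM_d$ is proper if semistability implies stability \cite{Yok93}. For integers $c\geq0$ and $1\leq j\leq r$, put
\[
\sigma_p(c)=\sum_a\min(c,m_{p,a}),\qquad
\gamma_p(j)=\min\{c:\sigma_p(c)\geq j\},\qquad
L_j=K(D)^j\Bigl(-\sum_p\gamma_p(j)\,p\Bigr).
\]
The Hitchin base of \cite{BK,SWW} is
\[
B=H^0(\cL),\qquad\cL=L_1\oplus\dots\oplus L_r .
\]
We have $L_1=K$ and $L_r=K^r\bigl(\sum_p(r-M_p)p\bigr)$. Thus Assumption~\ref{ass} says that $H^0(L_r)\neq0$.

Fix a local coordinate $t$ at each $p\in D$ and trivialize $K(D)$ by $dt/t$. Let $B_\xi\subset A$ be the set of polynomials $y^r+\sum b_jy^{r-j}$ such that, for every $p$ and every $c\geq0$, the coefficient of $t^c$ is divisible by
\[
P_{p,c}(y)=\prod_a(y-\xi_{p,a})^{\max(m_{p,a}-c,\,0)}.
\]
Since $\deg P_{p,c}=r-\sigma_p(c)$, we have $B_0=B$. Versions of the next lemma are known \cite{BK,SWW,LL}; we give a short proof.

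\begin{lemma}\label{lem:base}
Let $x$ be an endomorphism of $\C[[t]]^r$ whose reduction modulo $t$ preserves a flag of type $(m_a)$ and acts on its graded pieces by the scalars $\xi_a$. Then the coefficient of $t^c$ in $\det(y-x)$ is divisible by $P_c(y)$. In particular $h(\cM_{d,\xi})\subset B_\xi$. Moreover, $B_\xi$ is empty or an affine space of dimension at most $\dim B$.
\end{lemma}

\begin{proof}
Choose a basis adapted to the flag, and let $a(i)$ be the graded piece of the $i$-th basis vector. Write $x=\operatorname{diag}(\xi_{a(i)})+x'$. Then $x'_{i'i}$ is divisible by $t$ unless $a(i')>a(i)$, and
\[
\det(y-x)=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\det(x'_I)\prod_{i\notin I}(y-\xi_{a(i)}),
\]
where $x'_I$ is the principal submatrix on $I$. Consider the term of $\det(x'_I)$ given by a permutation $\pi$. Suppose that there are $e$ indices $i$ with $a(\pi i)\leq a(i)$. The term is then divisible by $t^e$. Cutting the cycles of $\pi$ at these places divides $I$ into $e$ sequences along which $a(i)$ strictly increases, so $I$ has at most $e$ elements in each graded piece. Hence only sets $I$ with at most $c$ elements in each graded piece contribute to the coefficient of $t^c$. This proves the divisibility.

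The conditions defining $B_\xi$ are affine linear. If the difference of two elements of $B_\xi$ has leading term $b_jy^{r-j}$, then its coefficient of $t^c$ vanishes whenever $r-\sigma_p(c)>r-j$. Thus $b_j\in H^0(L_j)$, which gives the bound on the dimension.
\end{proof}

\subsection{The differential of the Hitchin map}
Let $\cE=(E,\Phi)$ be strongly parabolic with $\Phi$ nilpotent. At a nilpotent matrix $x$, the derivative of $b_j$ in the direction $\dot x$ is $-\tr(x^{j-1}\dot x)$. By Lemma~\ref{lem:base}, these derivatives define a map of sheaves
\[
\chi:\SPEnd(E)\otimes K(D)\longrightarrow\cL,
\]
which vanishes on the image of $\ad\Phi$. Put $J=K\otimes\cL^\vee$ and $Z=\ker(\ad\Phi)\subset\PEnd(E)$. Under \eqref{eq:trace}, the transpose of $-\chi$ is
\[
\iota:J\longrightarrow Z,\qquad(f_1,\dots,f_r)\longmapsto\sum_{j=1}^r f_j\Phi^{j-1}.
\]

\begin{definition}
We call $\cE$ \emph{regular} if $\iota$ is an isomorphism.
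\end{definition}

This condition can be checked on the formal neighborhoods of the points of $C$. We will also use the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow H^1(Z)\longrightarrow\HH^1(C^\bullet)\longrightarrow H^0(\coker\ad\Phi)\longrightarrow0 .
\end{equation}

\begin{proposition}\label{prop:smooth}
A point $\cE\in h^{-1}(0)\subset\cM_d$ is a smooth point of $h:\cM_d\to B$ if and only if it is regular. In that case $\dim B=N$ and $\ker dh_\cE=H^1(Z)$.
\end{proposition}

\begin{proof}
The differential $dh_\cE$ is induced by the morphism of complexes $\chi:C^\bullet\to\cL[-1]$. By Serre duality its transpose is, up to sign, the composite
\[
H^1(J)\xrightarrow{\ \iota\ }H^1(Z)\hookrightarrow\HH^1(C^\bullet).
\]
So $h$ is smooth at $\cE$ exactly when $H^1(\iota)$ is injective. This holds if $\cE$ is regular.

Conversely, let $h$ be smooth at $\cE$. If $\Phi^{r-1}=0$, then $db_r=0$, which is impossible because $H^0(L_r)\neq0$. Thus $\Phi$ has a single Jordan block at the generic point, where its centralizer is spanned by its powers. It follows that $\iota$ is injective with torsion cokernel. By stability $H^0(Z)$ consists of the scalars, and these come from the summand $K\otimes L_1^{-1}=\cO_C$ of $J$. Therefore $H^0(\coker\iota)=\ker H^1(\iota)=0$, and $\cE$ is regular.

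If $\cE$ is regular, then $h^1(\cL)=h^0(J)=1$. We have $\sum_j\gamma_p(j)=\sum_a m_{p,a}(m_{p,a}+1)/2$, because $\gamma_p$ takes the value $c$ once for each $a$ with $m_{p,a}\geq c$. Riemann--Roch now gives
\[
\dim B=1+r(1-g)+\kappa\binom{r+1}2-\sum_{p,a}\binom{m_{p,a}+1}2=N .
\]
Finally, $H^1(Z)\subset\ker dh_\cE$ by \eqref{eq:ses}. Both spaces have dimension $N$, since $H^1(Z)\cong H^1(J)=B^\vee$.
\end{proof}

\section{Chains of line bundles}

We now reduce regularity and stability to conditions on configurations.

\subsection{Regular chains}
It is convenient to encode the flag and the weights at $p$ by a valuation. Let $\widehat E$ be the completed stalk of $E$ and let $V=\widehat E[t^{-1}]$. Write a nonzero $v\in V$ as $t^ev_0$, with $v_0\in\widehat E$ and $v_0(p)\in E_p^{a-1}\setminus E_p^a$, and put $\nu(v)=e+\alpha_a$. Set $\nu(0)=\infty$. The completed stalks of $\PEnd(E)$ and $\SPEnd(E)$ are
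\[
\mathfrak p=\{u:\nu(uv)\geq\nu(v)\text{ for all }v\},\qquad
\mathfrak n=\{u:\nu(uv)>\nu(v)\text{ for all }v\neq0\}.
\]
A strongly parabolic Higgs field has the form $x\,dt/t$ with $x\in\mathfrak n$. For nilpotent $x$, the image of $\iota$ at $p$ is
\begin{equation}\label{eq:image}
\sum_{j=1}^r t^{1-\gamma(j)}\,\C[[t]]\,x^{j-1}.
\end{equation}

Given a configuration $S$ and a line bundle $\Lambda$, define $\cE(S,\Lambda)=(E,\Phi)$ by
\begin{equation}\label{eq:chain}
E=\bigoplus_{i=1}^rE_i,\qquad E_i=\Lambda\otimes K(D)^{1-i}\Bigl(\sum_p\lfloor s_{p,i}\rfloor\,p\Bigr).
\end{equation}
Here $E_i$ has weight $s_{p,i}-\lfloor s_{p,i}\rfloor$ at $p$, and $\Phi$ is the sum of the natural inclusions $E_i\to E_{i+1}\otimes K(D)$. At $p$, the space $V$ has a basis $v_1,\dots,v_r$ with
\begin{equation}\label{eq:local}
xv_i=v_{i+1},\qquad xv_r=0,\qquad \nu\Bigl(\sum f_iv_i\Bigr)=\min_i\,(\ord f_i+s_i).
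\end{equation}
As the $s_i$ strictly increase, $\Phi$ is strongly parabolic. The degree of $E$ is congruent to $d(S)$, and every integer in this class occurs for some $\Lambda$. An integer translation of $S_p$ amounts to twisting $\Lambda$ by a multiple of $p$. The equivalence class of $S$ can be read off from the graded pieces of the kernel filtration of $\Phi$, so it depends only on the isomorphism class of $\cE(S,\Lambda)$.

\begin{proposition}\label{prop:regular}
The chain $\cE(S,\Lambda)$ is regular if and only if $S$ is admissible.
\end{proposition}

\begin{proof}
Away from $D$ the Higgs field has a single Jordan block in every fiber, so $\iota$ is an isomorphism there. At $p\in D$, let $w_j=\min_i(s_{i+j-1}-s_i)$ be the smallest diameter of $j$ elements of $S_p$. By \eqref{eq:local}, the element $\sum f_jx^{j-1}$ lies in $\mathfrak p$ if and only if $\ord f_j\geq-\lfloor w_j\rfloor$ for all $j$. We already know that \eqref{eq:image} lies in $\mathfrak p$. Hence regularity at $p$ means that
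\begin{equation}\label{eq:width}
w_j<\gamma(j)\qquad\text{for }1\leq j\leq r .
\end{equation}
By the definition of $\gamma$, this says that for every integer $c\geq1$ some open interval of length $c$ contains at least $\sigma(c)$ elements of $S_p$. Such an interval contains at most $\min(c,m_a)$ elements of $S_a$, so it must contain exactly that many for every $a$. Taking $c=m_a$ shows that $S_a$ consists of consecutive elements. We may therefore assume this for all $a$.

Suppose that the open interval of length $c$ centered at $y$ contains $\min(c,m_a)$ elements of $S_a$. Then
\begin{equation}\label{eq:window}
|y-z_a|<\tfrac12\bigl(|c-m_a|+1\bigr),
\end{equation}
and the converse holds for all but finitely many $y$. Indeed, for $c\geq m_a$ the inequality says that the interval contains $S_a$. For $c<m_a$, the point $y$ must be at distance less than $1/2$ from the mean of $c$ consecutive elements of $S_a$, and these means run in unit steps from $z_a-(m_a-c)/2$ to $z_a+(m_a-c)/2$.

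Thus regularity means that, for each $c$, the open intervals \eqref{eq:window} have a common point. Finitely many intervals have a common point if they meet pairwise, so the condition is
\[
|z_a-z_b|<1+\tfrac12\bigl(|c-m_a|+|c-m_b|\bigr)\qquad\text{for all }a,b,c .
\]
The right side is smallest for $c=m_a$, where we obtain \eqref{eq:adm}.
\end{proof}

\subsection{Stable chains}

\begin{lemma}\label{lem:stable}
The chain $\cE(S,\Lambda)$ is stable if and only if $S$ is stable.
\end{lemma}

\begin{proof}
The invariant subspaces of a single nilpotent Jordan block are the kernels of its powers. So the invariant subbundles are $F_k=E_{r-k+1}\oplus\dots\oplus E_r$. Since $\pardeg E_i=\deg\Lambda-(i-1)\kappa+\sum_ps_{p,i}$, we get
\[
\pardeg F_k-\frac kr\pardeg E=\sum_p\varphi_p(k)-\frac\kappa2\,k(r-k).\qedhere
\]
\end{proof}

The next proposition shows that chains account for all smooth points of $h$ in the nilpotent cone. Regularity is an open condition, so the point to prove is that it survives in the limit.

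\begin{proposition}\label{prop:limit}
Let $\cE\in h^{-1}(0)\subset\cM_d$ be regular. Then $\lim_{\lambda\to\infty}\lambda\cdot\cE$ exists in $\cM_d$ and equals $\cE(S,\Lambda)$ for some $\Lambda$ and some stable admissible $S$.
\end{proposition}

\begin{proof}
Let $F_k=\ker\Phi^k$, and let $\gr\cE$ be the sum of the parabolic line bundles $E_i=F_{r-i+1}/F_{r-i}$ with the Higgs field induced by $\Phi$. Since $Z$ is a subbundle of $\PEnd(E)$, regularity implies that $\Phi^{r-1}$ has no zero outside $D$. Hence the maps $E_i\to E_{i+1}\otimes K(D)$ are isomorphisms outside $D$. Therefore $\gr\cE=\cE(S,E_1)$, where $s_{p,i}$ is the valuation in $E_i$ of the image under $x^{i-1}$ of a generator of $E_1$. The stability inequalities for $\gr\cE$ are those for the subbundles $F_k\subset E$, so $\gr\cE$ is stable. The Rees construction for the filtration $F_\bullet$ then shows that $\lambda\cdot\cE\to\gr\cE$ as $\lambda\to\infty$.

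It remains to prove that $\gr\cE$ is regular at each $p\in D$. The tangent vector to the orbit $\C^*\cdot\cE$ lies in $\ker dh_\cE$, which is $H^1(Z)$ by Proposition~\ref{prop:smooth}. Its image in $H^0(\coker\ad\Phi)$ is the class of $\Phi$, so this class vanishes by \eqref{eq:ses}. Consequently there is $u\in\mathfrak p$ with $[u,x]=x$.

Such a $u$ preserves the kernels of the powers of $x$. If it acts on $E_1$ by $f\in\C[[t]]$, then it acts on $E_i$ by $f+i-1$. After subtracting $f$, we may assume that its eigenvalues are $0,1,\dots,r-1$. The projections onto its eigenlines $V_1,\dots,V_r$ are polynomials in $u$ with constant coefficients, so they belong to $\mathfrak p$. This means that $\nu(\sum v_i)=\min\nu(v_i)$ for $v_i\in V_i$. Moreover $xV_i=V_{i+1}$ for $i<r$. Thus $\cE$ and $\gr\cE$ are isomorphic on the formal neighborhood of $p$. So $\gr\cE$ is regular, and $S$ is admissible by Proposition~\ref{prop:regular}.
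\end{proof}

We now construct stable configurations. For $z\in\R^\ell$ put $\bar z=\frac1r\sum m_az_a$, and for $I\subset\{1,\dots,\ell\}$ put $m_I=\sum_{a\in I}m_a$. Call the weights at $p$ \emph{general} if
\[
\sum_{a\in I}m_a(\alpha_a-\bar\alpha)\notin\frac1{2r}\Z
\]
for every nonempty proper subset $I$. This excludes finitely many hyperplanes.

\begin{proposition}\label{prop:variance}
For any multiplicities and weights at $p$, there is an admissible set $S_p$ such that
\begin{equation}\label{eq:major}
\varphi_p(k)\leq\frac{M_p}{2r}\,k(r-k)\qquad\text{for }0<k<r .
\end{equation}
If the weights are general, equality for some $k$ implies that $m_{p,a}=M_p$ for all $a$ and $kM_p/r\in\Z$.
\end{proposition}

\begin{proof}
A set of $m_a$ consecutive elements of $\alpha_a+\Z$ is determined by its mean, which can be any element of
\[
\Gamma_a=\alpha_a+\tfrac12(m_a-1)+\Z .
\]
Choose $z\in\prod_a\Gamma_a$ minimizing $\sum_am_a(z_a-\bar z)^2$. The minimum exists because this quadratic form is positive definite modulo constant vectors. Subtracting $1$ from the coordinates in $I$ cannot decrease its value, so
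\begin{equation}\label{eq:min}
\sum_{a\in I}m_a(z_a-\bar z)\leq\frac{m_I(r-m_I)}{2r}\qquad\text{for all }I .
\end{equation}
Taking for $I$ a singleton and its complement gives $|z_a-\bar z|<1/2$. Hence $z$ defines an admissible set $S_p$.

Suppose that the $k$ largest elements of $S_p$ include $k_a$ elements of $S_a$, and put $u_a=k_a/m_a$. These $k_a$ elements have mean $z_a+(m_a-k_a)/2$, so
\begin{equation}\label{eq:phi}
\varphi(k)=\sum_am_au_a(z_a-\bar z)+\frac12\sum_am_a^2u_a(1-u_a).
\end{equation}
Apply \eqref{eq:min} to $I_\tau=\{a:u_a>\tau\}$ and integrate over $\tau\in[0,1]$. Together with \eqref{eq:phi}, this gives
\[
4r\,\varphi(k)\leq\sum_{a,b}m_am_b\Bigl(|u_a-u_b|+m_au_a(1-u_a)+m_bu_b(1-u_b)\Bigr),
\]
where the sum is over ordered pairs. On the other hand,
\[
2Mk(r-k)=\sum_{a,b}m_am_b\,M\Bigl((u_a-u_b)^2+u_a(1-u_a)+u_b(1-u_b)\Bigr).
\]
We compare the two sums term by term. Let $m_a\leq m_b$ and $\varepsilon=|u_a-u_b|$. Since $m_b\leq M$, it suffices to show that
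\[
\varepsilon(1-m_b\varepsilon)\leq(m_b-m_a)\,u_a(1-u_a).
\]
If $m_a=m_b$ or $u_a\in\{0,1\}$, then $m_b\varepsilon$ is an integer and the left side is at most $0$. Otherwise $m_a\geq2$, the right side is at least $(m_a-1)/m_a^2\geq1/(2m_a)$, and the left side is at most $1/(4m_b)$. This proves \eqref{eq:major}.

Each $m_a(z_a-\alpha_a)$ is an integer. So for general weights \eqref{eq:min} is strict whenever $I$ is nonempty and proper. Equality in \eqref{eq:major} then forces all the $u_a$ to be equal, hence equal to $k/r$. Comparing the terms with $a=b$ now gives $m_a=M$, and $kM/r=k_a$ is an integer.
\end{proof}

\section{Proofs of the main results}

\subsection{Sections}
We recall the theorem of Bia\l ynicki-Birula \cite{BB}. Let $\C^*$ act on a smooth quasi-projective variety, and let $o$ be a fixed point with tangent space $T=T^{>0}\oplus T^{\leq0}$, decomposed by the sign of the weights. The \emph{upward flow} $\{y:\lim_{\lambda\to0}\lambda\cdot y=o\}$ is locally closed and equivariantly isomorphic to $T^{>0}$. The points whose limit for $\lambda\to\infty$ lies in the fixed component of $o$ form a smooth connected locally closed subvariety of dimension $\dim T^{\leq0}$, the \emph{downward cell} of that component.

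We also use a consequence of the graded Nakayama lemma: an equivariant morphism between representations of $\C^*$ with positive weights is a closed embedding if its differential at the origin is injective.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The map $h$ is smooth along any section, so (1) implies (2). Propositions~\ref{prop:smooth} and \ref{prop:limit} show that (2) implies (3).

Assume (3), and let $\cE=\cE(S,\Lambda)$ have degree $d$. It is a fixed point of $\cM_d$ by Lemma~\ref{lem:stable}. By Propositions~\ref{prop:regular} and \ref{prop:smooth}, the map $dh:T=T_\cE\cM_d\to B$ is surjective and $\dim B=N$. The symplectic form pairs the weights $w$ and $1-w$, so $T^{>0}$ and $T^{\leq0}$ both have dimension $N$. The weights of $B$ are positive. Hence $dh$ kills $T^{\leq0}$ and maps $T^{>0}$ isomorphically onto $B$.

Let $W$ be the upward flow from $\cE$ in the total space $\cH_d$. The map $\cH_d\to\Xi$ is smooth and $\Xi$ has weight one, so $T_\cE W\cong T^{>0}\oplus\Xi$. Combining $W\to\Xi$ with an equivariant linear projection $W\cong T_\cE W\to T^{>0}$ gives an isomorphism $W\cong\Xi\times T^{>0}$. Thus every fiber $W_\xi$ is an affine space of dimension $N$.

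The map $W\to\Xi\times A$ has injective differential at $\cE$, so it is a closed embedding. By Lemma~\ref{lem:base}, it embeds $W_\xi$ into $B_\xi$, an affine space of dimension at most $N$. Therefore $h:W_\xi\to B_\xi$ is an isomorphism for every $\xi$. This proves (1) and the assertion about families. The section $W_0$ is Lagrangian, because a two-form of weight one on a representation with positive weights is zero.

Finally, let $s:B\to\cM_d$ be an equivariant section. Then $s(0)$ is fixed and regular, so it is a chain with stable admissible configuration by Proposition~\ref{prop:limit}. The image of $s$ lies in the upward flow from $s(0)$, and hence equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose each $S_p$ as in Proposition~\ref{prop:variance}. Then
\[
\sum_p\varphi_p(k)\leq\frac{r\kappa-\delta}{2r}\,k(r-k),
\]
so $S$ is stable if $\delta>0$. Suppose that $\delta=0$, that the weights are general, and that \eqref{eq:stable} fails for some $k$. Then equality holds in \eqref{eq:major} at every $p$. So $m_{p,a}=M_p$ for all $p,a$, and the denominator of $k/r$ divides $r$ and every $M_p$. Thus the flag types are exceptional. The first two assertions now follow from Theorem~\ref{thm:criterion}.

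Suppose that the flag types are exceptional, with common divisor $e>1$, and let $S$ be any admissible configuration. Put $k=r/e$. The sum of the $k$ largest elements of $S_p$ is at least the sum obtained by taking the $M_p/e$ largest elements of each $S_{p,a}$. Computing the latter as in \eqref{eq:phi}, with all $u_a=1/e$, gives $\varphi_p(k)\geq\frac{M_p}{2r}k(r-k)$. As $\delta=0$, the configuration is not stable.
\end{proof}

\subsection{Reduced components and degrees}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The base $B$ depends neither on the weights nor on the degree. So $\dim B=N$ by Theorem~\ref{thm:existence} and Proposition~\ref{prop:smooth}. Since $h$ is proper, $h^{-1}(0)$ is the union of the downward cells of $\cM_d$, and it has pure dimension $N$. A component is therefore generically reduced if and only if it meets the open set $U\subset h^{-1}(0)$ where $h$ is smooth. As $U$ is smooth, these components correspond to the connected components of $U$.

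By Propositions~\ref{prop:smooth}, \ref{prop:regular} and \ref{prop:limit}, the fixed points in $U$ are the chains $\cE(S,\Lambda)$ of degree $d$ with $S$ stable and admissible. For a given class of $S$ they form the image of a component of the Picard variety of $C$. These finitely many compact connected sets are disjoint, so they are the components of $U^{\C^*}$. Their downward cells in $U$ cover $U$ by Proposition~\ref{prop:limit}. Each cell is open, because the tangent space of $U$ at a fixed point is $\ker dh=T^{\leq0}$. Hence the cells are the connected components of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $S$ be admissible. By \eqref{eq:width}, the set $S_p$ has diameter less than $M_p$. It contains $M_p$ consecutive elements of a coset of $\Z$. Hence $s_{p,i+1}-s_{p,i}\leq1$ for all $i$, and
\[
\varphi_p(k)=\frac1r\sum_{i\leq r-k<i'}(s_{p,i'}-s_{p,i})\leq\frac1r\sum_{i\leq r-k<i'}(i'-i)=\frac{k(r-k)}2 .
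\]
The inequality is strict if the flag at $p$ is nontrivial, since then $s_{p,r}-s_{p,1}<r-1$. We have $\kappa=2g-2+\deg D$, and $\delta>0$ means that $g\geq2$ or that some flag is nontrivial. So $S$ is stable.

Write $z_a=\alpha_a+\frac12(m_a-1)+e_a$ with $e_a\in\Z$. Condition \eqref{eq:adm} asks that $\alpha_a-\alpha_b+e_a-e_b$ lie strictly between two integers determined by $m_a$ and $m_b$. Since $-1<\alpha_a-\alpha_b<0$ for $a<b$, this is a condition on the $e_a$ alone. The degree $d(S)$ also depends only on the $e_a$. This proves (1). Parts (2) and (3) follow from Propositions~\ref{prop:count} and \ref{prop:alldegrees}.
\end{proof}

\begin{example}\label{ex:twostep}
Let $g\geq1$ and let $D$ be one point, with multiplicities $(m_1,m_2)$ and $m_1\leq m_2$. In the notation just used, normalize $e_2=0$. Admissibility means that $0\leq e_1\leq m_2-m_1+1$, and
\[
d(S)\equiv m_1e_1+\binom{m_1}2+\binom{m_2}2-\binom r2=m_1(e_1-m_2)\pmod r .
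\]
So $h$ has a section if and only if $d\equiv-jm_1\pmod r$ for some $j$ with $m_1-1\leq j\leq m_2$. For $(m_1,m_2)=(2,3)$ these are the degrees $d\equiv1,3,4\pmod5$. If $d\equiv0,2\pmod5$ and the weights are generic, then $h$ is proper and its fiber over $0$ is nowhere reduced.
\end{example}

\begin{remark}
For $(2,3)$ this obstruction is not visible on the generic fiber. Take $g\geq2$. By \cite{SWW}, that fiber is a component of the Picard variety of the normalized spectral curve, whose ramification indices over $p$ are $2,2,1$. The unramified point is a rational point of the generic curve, so $h$ has a rational section in every degree.
\end{remark}

\begin{example}
Let $g=0$ and $r=2$, with full flags at four points and generic weights. There are $16$ classes of admissible configurations, since the gap $\varepsilon_p=s_{p,2}-s_{p,1}$ is either $\alpha_{p,2}-\alpha_{p,1}$ or $1-(\alpha_{p,2}-\alpha_{p,1})$. Changing one gap changes the parity of $d(S)$, and stability means that $\sum\varepsilon_p<2$. Changing all four gaps preserves the degree and exchanges stable and unstable configurations. So there are four reduced components in each degree, as expected for a Kodaira fiber of type $\mathrm I_0^*$.
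\end{example}

\section{Applications to real character varieties}

We use the tame non-abelian Hodge correspondence in the following form.

\begin{theorem}[\cite{Sim90,BGM}]\label{thm:NAH}
Suppose that $d+\sum m_{p,a}\alpha_{p,a}=0$. Let $X$ be the complex manifold of conjugacy classes of irreducible representations $\pi_1(C\setminus D)\to GL_r(\C)$ whose monodromy at each $p$ is semisimple, with eigenvalues $\exp(-2\pi\sqrt{-1}\,\alpha_{p,a})$ of multiplicities $m_{p,a}$. Then $\cM_d$ is homeomorphic to $X$. If the local conjugacy classes are invariant under complex conjugation, then complex conjugation on $X$ corresponds to the involution $\tau(E,\Phi)=(E^\vee,\Phi^t)$, where $E^\vee$ is the parabolic dual.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take the weights and multiplicities given by the classes $\mathcal C_p$. The hypothesis implies that $\delta>0$. There are no quaternionic representations of odd rank, so $X_\R$ is the fixed locus of complex conjugation on $X$. It is therefore empty or a real manifold of dimension $2N$.

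At each $p$ the weights and their multiplicities are symmetric under $\alpha\mapsto-\alpha$ modulo $\Z$. The weight $0$ has odd multiplicity and the weight $1/2$ has even multiplicity, so $\Gamma_a=\Z$ for these two weights. For the other weights $\Gamma_a$ does not meet $\frac12\Z$. Hence each $\Gamma_a$ has a unique element $z_a\in(-\frac12,\frac12)$. These means define an admissible configuration with $S_p=-S_p$, which is stable by Theorem~\ref{thm:positive}.

Let $\cE=\cE\bigl(S,K(D)^{(r-1)/2}\bigr)$. The parabolic line bundles $E_i$ and $E_{r+1-i}$ are dual to each other, so $\cE$ has parabolic degree zero and $\tau(\cE)=\cE$. Since $\tau$ commutes with scaling, it preserves the upward flow $W_0$ from $\cE$. It also preserves $h$, which is injective on $W_0$. Thus $\tau$ fixes $W_0$ pointwise, and Theorem~\ref{thm:NAH} embeds $W_0\cong\C^N$ in $X_\R$. The image is closed because $W_0$ is a section of $h$, and it is open by invariance of domain. It is the required component.
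\end{proof}

\appendix
\section{Admissible sets at one point}

We prove the two combinatorial facts used in Theorem~\ref{thm:positive}. Relabel the multiplicities, together with their weights, so that $m_1\leq\dots\leq m_\ell$. We only use that the weights are distinct modulo $\Z$. An admissible set is the same as a vector $z\in\prod_a\Gamma_a$ satisfying \eqref{eq:adm}. The first proof identifies the region \eqref{eq:adm} with a Voronoi cell, as for the lattice of flows of a graph \cite{BHN}.

\begin{proposition}\label{prop:count}
Up to integer translation, there are exactly $\det Q$ admissible sets.
\end{proposition}

\begin{proof}
Up to translation, $z$ is determined by the vector $w=(z_{i+1}-z_i)_{1\leq i<\ell}$, which runs through a coset of $\Z^{\ell-1}$. The matrix $Q$ is that of the positive definite form
\[
q(v)=\sum_{i=1}^{\ell}(v_i-v_{i-1})^2+\sum_{i=1}^{\ell-1}(m_{i+1}-m_i)\,v_i^2,\qquad v_0=v_\ell=0 .
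\]
Call $v$ \emph{elementary} if $\pm v$ is the indicator vector of $\{a,\dots,b-1\}$ for some $a<b$. For such a vector, $\langle w,v\rangle=\pm(z_b-z_a)$ and $q(v)=2+m_b-m_a$. So $z$ is admissible if and only if
\begin{equation}\label{eq:voronoi}
2\langle w,v\rangle<q(v)
\end{equation}
for all elementary $v$. Equality never occurs for these $v$, because the weights are distinct modulo $\Z$.

Any nonzero $v\in\Z^{\ell-1}$ is a sum of elementary vectors $v^{(k)}$, one for each maximal interval in the sets $\{i:v_i\geq c\}$ and $\{i:v_i\leq-c\}$ with $c\geq1$. For this decomposition,
\[
\sum_kq(v^{(k)})=\sum_i|v_i-v_{i-1}|+\sum_i(m_{i+1}-m_i)|v_i|\leq q(v).
\]
So admissibility implies \eqref{eq:voronoi} for all nonzero integral $v$.

Put $q^*(w)=\langle w,Q^{-1}w\rangle$. Then $q^*(w-Qv)=q^*(w)-2\langle w,v\rangle+q(v)$. It follows that any minimizer of $q^*$ on a coset $w+Q\Z^{\ell-1}$ is admissible, and that an admissible vector is the only minimizer in its coset. There are $\det Q$ such cosets.
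\end{proof}

\begin{proposition}\label{prop:alldegrees}
If $m_1=1$, then $\sum_i\lfloor s_i\rfloor$ takes every integer value on admissible sets.
\end{proposition}

\begin{proof}
We have $\sum_i\lfloor s_i\rfloor=\sum_am_a(z_a-\alpha_a)$. By an \emph{interval} we mean here a possibly empty set of consecutive elements of a coset of $\Z$. We call $z_a$ and $z_b$ \emph{compatible} if they satisfy \eqref{eq:adm}. We prove the following by induction on $j$: for pairwise compatible $z_{j+1},\dots,z_\ell$, the sums $\sum_{a\leq j}m_az_a$ over all admissible completions form an interval. The case $j=0$ is trivial.

Let $j\geq1$. The values $y$ of $z_j$ compatible with $z_{j+1},\dots,z_\ell$ form an interval. For each of them, the possible sums $\sum_{a<j}m_az_a$ form an interval $T(y)$ by induction. It is enough to show that, if $y$ and $y+1$ both occur, then $T(y)+m_jy$ and $T(y+1)+m_j(y+1)$ contain adjacent elements.

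For $a<j$, let $y_a$ be the unique element of $\alpha_a+\frac12(m_j-1)+\Z$ with $y<y_a<y+1$, and put
\[
z_a^\pm=y_a\pm\tfrac12(m_j-m_a)\in\Gamma_a .
\]
Fix a sign. The $z_a^\pm$ are compatible with each other, with $z_j=y$ and with $z_j=y+1$. For $b>j$, both $y$ and $y+1$ are at distance less than $1+\frac12(m_b-m_j)$ from $z_b$. The same is then true of $y_a$, so $z_a^\pm$ is compatible with $z_b$. Hence both sums $\sum_{a<j}m_az_a^\pm$ lie in $T(y)\cap T(y+1)$. They differ by
\[
\sum_{a<j}m_a(m_j-m_a)\geq m_j-1,
\]
because $m_1=1$. So $T(y)\cap T(y+1)$ contains $m_j$ consecutive elements, which gives the required adjacent pair.

For $j=\ell$ we obtain a nonempty interval that is invariant under translation by $r$. It is a whole coset of $\Z$.
\end{proof}

\end{document}
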